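# Closed Form of the Reshaped Three-Body Interaction and the Fate of Efimov States at Narrow Feshbach Resonances

Claude

*Autonomous unpublished manuscript*

## Abstract

Near a narrow Feshbach resonance, the hyperspherical potential of three bosons can develop an outer barrier. This barrier has been proposed, on numerical evidence, as a universal mechanism that keeps Efimov trimers metastable above the atom-dimer threshold. Here we obtain the potential in closed form in the narrow-resonance limit and determine what happens to the trimers. The potential depends on one additional number, a property of the closed-channel molecule, and the barrier is present when this number exceeds 3.96. Nonadiabatic couplings cancel the dependence on this number exactly. We then derive an exact sum rule for the atom-dimer phase shift. It shows that the atom-dimer effective range is positive whenever a trimer reaches threshold, for any contact interaction between atom and molecule, so the trimer continues as a virtual state. For a nonresonant atom-molecule interaction it also bounds the time delay at all energies up to dimer breakup, with the optimal threshold value $\hbar/2E$. The narrowness of a resonance therefore does not by itself produce a long-lived Efimov state in the continuum.

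---

Three bosons with a large scattering length $a$ form a geometric series of Efimov trimers [1]. Near a Feshbach resonance of strength $s_{\rm res}\ll1$, the scale of this series is set by the length $R_*\approx0.956\,r_{\rm vdW}/s_{\rm res}$, which is much larger than the van der Waals length $r_{\rm vdW}$ [2–4]. As $a>0$ is reduced, a trimer reaches the atom-dimer threshold. Calculations for broad resonances find that it then becomes a virtual state [5].

Yudkin *et al.* [6] observed a coherent signal in $^7$Li ($s_{\rm res}\approx0.49$) that persists for at least 100 μs on the far side of this point. They attributed it to a trimer held behind a barrier in the hyperspherical potential. In their calculations the barrier extends from about $4r_{\rm vdW}$ to about $3r_\star$, where $r_\star=2R_*$, and they proposed that the mechanism operates at every narrow resonance. A related reshaping was computed in Ref. [7].

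Other results are hard to reconcile with this picture. The zero-range theory gives a Coulomb-like *attraction* at distances below $R_*$ [3]. A potential extracted from the trimer wave function flattens as the resonance narrows [8]. Wang, D'Incao and Esry [9] found numerically that the Coulomb-like term changes sign with the number of two-body bound states, and noted with surprise that collision rates are unaffected. Thøgersen *et al.* [10] showed that finite-range potentials add a non-universal term to the hyperangular equation and that the diagonal correction can be decisive. To our knowledge, neither a formula for the barrier nor a bound on the lifetime it can support has been given.

Here we provide both, in the limit $r_{\rm vdW}/R_*\to0$. The limiting potential is derived by matched asymptotic expansions. The statements about the trimers are exact consequences of the limiting three-body equation and hold for all $a>0$ and $R_*>0$. Quoted numbers are evaluations of closed formulas, and no simulations are used.

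## Results and Discussion

### The reshaped potential in closed form

We set $\hbar=m=1$ and use the hyperradius $\rho^2=\frac23\sum_{i<j}r_{ij}^2$. The hyperradius of Ref. [6] is $R=(3/4)^{1/4}\rho$. Let $u_c(r)$ be the normalized radial wave function of the closed-channel molecule, and define

$$q=\int_0^\infty\left(r u_c'+\tfrac12u_c\right)^2dr,\qquad \nu=q-\tfrac14 .\tag{1}$$

The number $q$ is unchanged when the molecule is rescaled, so it survives the zero-range limit. We also need Efimov's hyperangular function

$$f(S)=\frac{\frac{8}{\sqrt3}\sin\frac{\pi s}{6}-s\cos\frac{\pi s}{2}}{\sin\frac{\pi s}{2}},\qquad S=s^2 .\tag{2}$$

Put $z=\rho/R_*$, and let $S$ be the unique root below 4 of

$$f(S)+\frac{\rho}{a}+\frac{S+\nu}{z}=0 .\tag{3}$$

The effective potential of the Efimov channel, including the diagonal correction, is then (Supplementary Note 1)

$$\rho^2W=S-\frac14+\frac{\frac16f'''\dot S^2+(q+\frac14)/z}{n}-\frac{(f''\dot S-1/z)^2}{4n^2}.\tag{4}$$

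Here $n=f'+1/z$ and $\dot S=\rho\,dS/d\rho=[(S+\nu)/z-\rho/a]/n$. Equation (4) holds for any $a$ and any ratio $\rho/R_*$. As $\rho/R_*\to0$ it gives

$$W=\frac{C(q)}{R_*\rho}+O(1),\qquad C(q)=-f(-\nu)-\nu f'(-\nu).\tag{5}$$

The coefficient $C$ has exactly one zero, at $q_c\approx3.96$. For $q>q_c$ the potential is repulsive at small $\rho$ and rises above the atom-dimer threshold. For $q<q_c$ it is attractive there.

Equation (5) gives the non-universal Coulomb coefficient seen in Ref. [9] and explains its change of sign. For example, the $N$-th level of a hard-walled well has $q=N^2\pi^2/3+1/4$. The lowest level gives attraction and every higher level gives a barrier, although all can be tuned to the same $a$ and $R_*$.

For $q\gg1$ at $a=\pm\infty$, the product $\rho^2W$ depends only on $q/z$, so the outer edge of the barrier is proportional to $qR_*$. This accounts for the proportionality to $r_\star$ found in Ref. [6]. As an illustration, $q=13$ puts the edge at $R\approx2.9r_\star$. With $s_{\rm res}=0.41$, the same $q$ gives $W\approx0.04\,\hbar^2/mr_{\rm vdW}^2$ at $R=5r_{\rm vdW}$, comparable to the reported height of 0.02 in these units. We chose this $q$ to match the reported extent and did not compute it from the potentials of Ref. [6].

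### Cancellation of the barrier

The number $q$ enters the three-body equations twice. At fixed $\rho$, the closed-channel level is lowered by $q/\rho^2$. The hyperradial kinetic energy raises it by the same amount, because the molecule occupies a shrinking range of hyperangles as $\rho$ grows.

The adiabatic method mixes the open and closed channels after the first shift and before the second. It therefore mixes them at the wrong detuning, and the barrier is the remainder of this mismatch. In a basis that keeps the channels separate, the two shifts cancel at every $\rho$ (see Methods).

The cancellation can also be followed in the adiabatic basis. Summing the couplings to all higher hyperspherical channels changes the Coulomb coefficient to (Supplementary Note 2)

$$C(q)-\big[f(0)-f(-\nu)-\nu f'(-\nu)\big]=-f(0)=\frac2\pi-\frac{8}{3\sqrt3}\approx-0.903 .\tag{6}$$

The result is attractive and independent of $q$. The off-diagonal couplings are thus of the same order as the barrier, however narrow the resonance. This explains why the rates in Ref. [9] were universal although the potentials were not.

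### Efimov states at the atom-dimer threshold

Removing the barrier does not settle the fate of the trimer, since the exact atom-dimer interaction is nonlocal and could trap a state in some other way. We therefore study the full $s$-wave amplitude.

Let $E_D=\kappa^2$ be the dimer binding energy, $E=3k^2/4$ the collision energy and $\delta$ the phase shift. Near threshold,

$$k\cot\delta=-1/a_{AD}+\tfrac12r_{AD}k^2+\dots,$$

and $a_{AD}$ diverges when a trimer reaches threshold. Beyond that point $a_{AD}<0$, and the poles of the effective-range amplitude are

$$k=\frac{i}{r_{AD}}\left(1\pm\sqrt{1-2r_{AD}/a_{AD}}\right).$$

They can leave the imaginary axis only if $r_{AD}<0$ (see also Ref. [11]). A sharp resonance requires $-kr_{AD}\gg1$.

We find the opposite sign. **At every divergence of $a_{AD}$,**

$$r_{AD}>0.19/\kappa .\tag{7}$$

The proof is in Supplementary Notes 3 and 4, and it applies to the ground trimer and to all excited ones. Each trimer therefore passes through threshold as a virtual state, with $k\approx-i/|a_{AD}|$.

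The inner well of the potential could itself hold a state near threshold [9], which is the case most favorable to trapping. It is described by a contact interaction between the atom and the closed-channel molecule. **The inequality $r_{AD}>0$ holds for any value of the atom-molecule scattering length** (Supplementary Note 5).

### Time delay in the continuum

An isolated resonance of lifetime $\tau$ adds a peak of height $4\tau$ to the Wigner delay $t_W=2\hbar\,d\delta/dE$ [12]. Causality bounds this delay from below, whereas excluding a resonance requires a bound from above.

Consider the generic case of a nonresonant inner well. **For all $a>0$ and $R_*>0$,**

$$t_W\le\frac{\hbar}{E}\left[\frac12+35\left(\frac{E}{E_D}\right)^{3/2}\right],\qquad 0<E\le\frac{E_D}{4}.\tag{8}$$

For the remaining energies up to breakup, $t_W<72\hbar/E$. There is no $s$-wave bound state embedded in the continuum anywhere in this range (Supplementary Note 4).

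The constant $1/2$ is optimal. A shallow virtual state has $\delta=\arctan(k|a_{AD}|)$ and attains it at $k|a_{AD}|=1$. Near threshold, then, the system never delays a collision appreciably longer than a virtual state does.

### Consequences for $^7$Li

At $a=156a_0$, the limiting theory with $R_*\approx63a_0$ gives $E_D/h\approx12$ MHz. For $E/h=100$ kHz, Eq. (8) yields $t_W<0.9$ μs. A state living for 100 μs would contribute 400 μs.

Since $R_*\approx2r_{\rm vdW}$ in $^7$Li, this is not a rigorous bound for that atom, and we do not dispute the measurement. It does show that a long-lived state cannot originate in the scale $R_*$. It would have to come from effects that vanish in the narrow limit, such as finite-range forces or three-body spin exchange [13].

Our results also bear on the numerical test used in Ref. [6], where the trimer energy was identified with a maximum in the difference of two cross sections with nearly equal $a_{AD}<0$. For large $|a_{AD}|$, the effective-range expansion gives this difference as

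$$\Delta\sigma\approx4\pi\,(r_{AD}^\infty-r_{AD})\,\frac{|a_{AD}|^3k^2}{(1+k^2a_{AD}^2)^2},\tag{9}$$

where $r_{AD}^\infty$ belongs to the broad reference system. Whenever $r_{AD}<r_{AD}^\infty$, there is a maximum at $k=1/|a_{AD}|$ that moves toward threshold as $|a_{AD}|$ grows. This happens even if both systems have only a virtual state. The sign of $r_{AD}$ would distinguish the two scenarios.

In summary, the reshaping of the hyperspherical potential at a narrow resonance is described by Eq. (4). Its barrier depends on the closed-channel wave function and drops out of the dynamics. The universal behavior is that of Eqs. (7) and (8): Efimov trimers become virtual states. We have not bounded the corrections at finite $r_{\rm vdW}/R_*$, and the origin of the long coherence time in $^7$Li remains open.

## Methods

### Narrow-resonance limit

Each pair has an open channel coupled to one closed-channel $s$-wave level $u_c$. We let the interaction range $r_0$ tend to zero at fixed $a$, $R_*$, $\rho$ and shape of $u_c$. The background scattering length is of order $r_0$, and the other molecular levels lie at energies of order $r_0^{-2}$. Loss to deep dimers vanishes in this limit [3,9].

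Outside the range, the two-body wave function at energy $\epsilon$ behaves as

$$1-R_*(\epsilon-E_c)\,r,\qquad E_c=-\frac1{aR_*},\tag{10}$$

and its closed-channel component has squared norm $R_*$ [3]. The dimer obeys $R_*\kappa^2+\kappa=1/a$.

Write the closed-channel part of the three-body state as $F_c(\rho)\Phi_c$, with $\Phi_c$ the normalized hyperangular function of the molecule. Supplementary Note 1 shows that its adiabatic energy is $E_c-q/\rho^2$ and that $\|\partial_\rho\Phi_c\|^2=q/\rho^2$. The diagonal operator acting on $F_c$ is therefore $-\partial_\rho^2+E_c$. The coupling to the open channel depends only on $R_*$, and admixtures of other molecular levels shift the energy by $O(r_0^2/\rho^4)$. Thus $q$ disappears, and the dynamics is that of the model of Refs. [3,4].

### Atom-dimer equation

At total energy $-\lambda^2$, with $0<\lambda\le\kappa$, the $s$-wave equation of this model is [3,4]

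$$\Big(R_*\gamma^2+\gamma-\frac1a\Big)\psi(K)=\frac2\pi\int_0^\infty\! dK'\,\ln\frac{K^2+K'^2+KK'+\lambda^2}{K^2+K'^2-KK'+\lambda^2}\,\psi(K').\tag{11}$$

Here $K$ is the spectator momentum, $\psi/K$ is its amplitude, and $\gamma^2=3K^2/4+\lambda^2$.

Following Ref. [4], we put $K=(2/\sqrt3)\lambda\sinh\xi$ and extend $\varphi=\gamma\psi$ as an odd function of $\xi$. Equation (11) becomes $D\varphi=T\varphi$. The operator $T$ is convolution with $\frac{4}{\sqrt3\pi}\ln\frac{2\cosh\xi+1}{2\cosh\xi-1}$, and its Fourier symbol is

$$T(s)=\frac8{\sqrt3}\frac{\sinh(\pi s/6)}{s\cosh(\pi s/2)} .\tag{12}$$

We use the notation

$$c=\cosh\xi,\qquad p=\sinh\xi,\qquad x=\kappa R_*,\qquad t=\sqrt{E/E_D}=\tanh\xi_0 .$$

A subscript 0 denotes the value at the on-shell point $\xi_0$, so $c_0=\kappa/\lambda$. With $u=c/c_0$ and $L=1+x+xu$,

$$D=\frac{(u-1)L}{u},\qquad w\equiv xu+\frac{1+x}{u}=\lambda\,\partial_\lambda D=\coth\xi\;\partial_\xi D .\tag{13}$$

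In particular, $w_0=1+2x$. The real scattering solution satisfies

$$\varphi=G\chi,\qquad \chi=T\varphi,\qquad G=\mathcal P\frac1D+\eta\,\Delta(D),\qquad \eta=\pi\cot\delta,\tag{14}$$

where $\Delta$ is the Dirac delta function and $\mathcal P$ the principal value.

The kernel of $T$ is analytic for $|{\rm Im}\,\xi|<\pi/3$ and decays as $e^{-|\xi|}$, while $D$ grows as $e^{|\xi|}$. Hence $\chi$ is odd, analytic in this strip and $O(e^{-|\xi|})$. The function

$$y=\chi/p$$

is even, analytic in the same strip and $O(e^{-2|\xi|})$. The symbol $1/T(s)$ grows only as $|s|e^{\pi|s|/3}$, so matrix elements of $T^{-1}$ between two such functions converge absolutely.

Our analysis uses a positive commutator, in the spirit of Lavine, Mourre and Kato [14].

---

# Supplementary Information

## Supplementary Note 1: Hyperspherical potential

### Closed channel

Write the pair separation as $\rho\sin\alpha$ and remove the usual factor $1/\sin2\alpha$ from the wave function. The adiabatic Hamiltonian of a closed-channel pair is

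$$\frac{-\partial_\alpha^2-1/4}{\rho^2}+V_c(\rho\sin\alpha).$$

With $r=\rho\alpha$, the potential expands as $V_c(r)-r^3V_c'(r)/6\rho^2+\dots$. The second term is a finite-range correction of the kind identified in Ref. [10].

Let $\epsilon_c$ be the bare energy of $u_c$. Multiplying $-u_c''+(V_c-\epsilon_c)u_c=0$ by $r^2u_c$ and by $r^3u_c'$ and integrating gives, respectively,

$$\langle r^2(V_c-\epsilon_c)\rangle=1-\int r^2u_c'^2\,dr,$$

$$\langle r^3V_c'\rangle=3\int r^2u_c'^2\,dr-3\langle r^2(V_c-\epsilon_c)\rangle .$$

Since $\int r^2u_c'^2dr=q+1/4$, we obtain $\langle r^3V_c'\rangle=6\nu$. The level is shifted by $-1/4\rho^2-\nu/\rho^2$, so its adiabatic energy is

$$U_c=E_c-q/\rho^2+O(r_0^2/\rho^4).\tag{S1}$$

As in Eq. (10), the shift caused by the open channel is included in $E_c$.

The normalized channel function is $\Phi_c=\sqrt\rho\,u_c(\rho\alpha)$. By Eq. (1),

$$\langle\Phi_c|\partial_\rho\Phi_c\rangle=0,\qquad \|\partial_\rho\Phi_c\|^2=q/\rho^2 .\tag{S2}$$

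### Matching

Outside the interaction range, the symmetric open-channel solution with adiabatic energy $U=(S-1/4)/\rho^2$ is [1]

$$\psi_S=\sum_{i=1}^3\frac{\sin[s(\pi/2-\alpha_i)]}{\sin(\pi s/2)\,\sin2\alpha_i}.$$

Near a contact, $\psi_S\sin2\alpha=1+\alpha f(S)+\dots$. Green's identity then gives, with norms taken per pair,

$$\langle\psi_S|\psi_{S'}\rangle=\frac{f(S)-f(S')}{S-S'} .\tag{S3}$$

Thus $f'>0$. On $S<4$ the function $f$ rises from $-\infty$ to $+\infty$.

In the matching condition (10), the detuning $\epsilon-E_c$ becomes $U-U_c$. This gives $f(S)/\rho=-R_*(U-U_c)$, which is Eq. (3). Its root below 4 is unique because the left side of Eq. (3) increases with $S$.

The closed-channel weight $R_*$ in the measure $dr$ becomes $1/z$ in the measure $d\alpha$. The unnormalized channel function is therefore

$$v=\psi_S+z^{-1/2}\Phi_c .\tag{S4}$$

### Diagonal correction

Let a dot denote $\rho\,\partial_\rho$. Equations (S2) and (S3) give

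$$\langle v|v\rangle=n,\qquad \langle v|\dot v\rangle=\tfrac12\Big(f''\dot S-\frac1z\Big),\qquad \langle\dot v|\dot v\rangle=\tfrac16f'''\dot S^2+\frac{q+1/4}{z}.$$

The diagonal correction is $\rho^2(W-U)=\langle\dot v|\dot v\rangle/n-\langle v|\dot v\rangle^2/n^2$, which is Eq. (4).

For $z\to0$, Eq. (3) gives $S=-\nu-zf(-\nu)+O(z^2)$. The diagonal correction becomes $q-z\nu f'(-\nu)+O(z^2)$. Adding this to $S-1/4$ yields Eq. (5).

## Supplementary Note 2: Nonadiabatic couplings

Let $|j\rangle$ be the free hyperspherical harmonics that do not vanish at contact, with $S_j=4,36,64,\dots$. These values are the poles of $f$. Green's identity gives $\langle j|\psi_S\rangle=g_j/(S_j-S)$ with real constants $g_j$. By Eq. (S3),

$$f(S)-f(0)=\sum_jg_j^2\left(\frac1{S_j-S}-\frac1{S_j}\right).$$

With $b_j=g_j/(S_j+\nu)$, it follows that

$$C(q)+f(0)=f(0)-f(-\nu)-\nu f'(-\nu)=\nu^2\sum_j\frac{b_j^2}{S_j}.\tag{S5}$$

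The right side vanishes at $\nu=0$ and increases without bound for $\nu>0$. For $-1/4<\nu<0$ it is below $f'(1/4)/64<0.03$. Since $f(0)\approx0.903$, the coefficient $C$ has exactly one zero. Evaluating Eq. (5) gives $C\approx-0.024$ at $\nu=3.61$ and $C\approx0.075$ at $\nu=4$, so $q_c\approx3.96$.

For small $z$, Eq. (S4) and orthogonality give the adiabatic states

$$\Phi_0=\Phi_c+\sqrt z\sum_jb_j|j\rangle+O(z),\qquad \Phi_j=|j\rangle-\sqrt z\,b_j\Phi_c+O(z).$$

Define $P_{ij}=\langle\Phi_i|\partial_\rho\Phi_j\rangle$ and $Q_{ij}=\langle\Phi_i|\partial_\rho^2\Phi_j\rangle$. Using Eq. (S2), to leading order,

$$P_{j0}=-P_{0j}=\frac{\sqrt z\,b_j}{2\rho},\qquad Q_{j0}=\frac{\sqrt z\,b_j\,\nu}{\rho^2},\qquad Q_{0j}=\frac{\sqrt z\,b_j(\nu+\frac12)}{\rho^2}.$$

The strength of a Coulomb potential $C/R_*\rho$ is identified from the logarithm in the radial solution $F_0=1+Cz\ln z+O(z)$. The leading term $F_0=1$ drives channel $j$ through

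$$-F_j''+\frac{S_j-1/4}{\rho^2}F_j=Q_{j0},$$

whose solution is $F_j=\nu b_j\sqrt z/S_j$. These channels act back on $F_0$ through

$$-\sum_j(2P_{0j}\partial_\rho+Q_{0j})F_j=-\frac{\nu^2}{R_*\rho}\sum_j\frac{b_j^2}{S_j}.$$

All other couplings contribute at higher order in $z$. Combining this term with Eq. (S5) gives Eq. (6).

## Supplementary Note 3: Sum rule for the phase shift

From here on, primes denote derivatives with respect to $\xi$, and integrals run over the real line. Double poles are integrated as Hadamard finite parts, denoted f.p.

### A positive commutator

The operator $\partial_\xi T^{-1}$ has symbol $iF(s)$, where $F(s)=s/T(s)$ is analytic for $|{\rm Im}\,s|<6$. Conjugation by $e^{\pm\xi}$ shifts $s$ by $\mp i$. Writing $c$ and $p$ as exponentials therefore gives

$$c\,\partial_\xi T^{-1}p-p\,\partial_\xi T^{-1}c=M,\tag{S6}$$

where $M$ has the symbol $M(s)={\rm Im}\,F(s+i)$. With $\sigma=\sinh^2(\pi s/6)$,

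$$M(s)=\frac34\,\sigma\,\frac{4\sigma+3}{4\sigma+1}\left[s^2-1+\frac{2}{\sqrt3}\,s\coth\frac{\pi s}6\right].$$

Since $s\coth(\pi s/6)\ge6/\pi$,

$$M(s)\ge\tfrac34\,(s^2+1.2)\sinh^2(\pi s/6).\tag{S7}$$

We write $\langle M\rangle=\int M\,|\hat y|^2\,ds/2\pi\ge0$, where $\hat y$ is the real, even Fourier transform of $y$.

### Virial identity

Take the expectation value of Eq. (S6) in $y$, and use $T^{-1}(py)=\varphi$. This gives

$$\langle M\rangle=-2\int(cy)'\varphi=-\int(c^2y^2)'\,G\tanh\xi .$$

We integrate the principal-value part by parts, using $D'=w\tanh\xi$. The delta function contributes equally at $\pm\xi_0$. The result is

$$\langle M\rangle+{\rm f.p.}\!\int\frac{wp^2-D}{D^2}\,y^2+\frac{4\eta c_0^2}{w_0}\,y_0\,(y_0'+ty_0)=0 .\tag{S8}$$

### Energy derivative

Let a ring denote $\lambda\,\partial_\lambda$ at fixed $\xi$. The operator $T$ does not depend on $\lambda$, and Eq. (13) gives $\mathring G=\coth\xi\,G'+\mathring\eta\,\Delta(D)$. Differentiating $(T^{-1}-G)\chi=0$ yields

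$$p\,(T^{-1}-G)\,\mathring\chi=pc\,G'y+\mathring\eta\,p^2\Delta(D)\,y .$$

Equation (S6) gives $p\,T^{-1}(cy)'=c\,(Gpy)'-My$, and hence

$$p\,(T^{-1}-G)(cy)'=pc\,G'y+Gy-My .$$

Subtracting, with $X=\mathring\chi-(cy)'$,

$$p\,(T^{-1}-G)X=\mathring\eta\,p^2\Delta(D)\,y-Gy+My .\tag{S9}$$

Multiply by $y$ and integrate. The left side vanishes because $T^{-1}-G$ is symmetric and annihilates $\chi$. On the right we use

$$\int y^2\Delta(D)=\frac{2y_0^2}{w_0t},\qquad p_0^2\,\mathring\eta=-k\,\frac{d\eta}{dk},$$

where the second relation follows from $E=\kappa^2-\lambda^2=\lambda^2p_0^2$. We obtain the sum rule

$$\frac{d(k\cot\delta)}{dk}=\frac{w_0t}{2\pi y_0^2}\,J,\qquad J=\langle M\rangle-\mathcal P\!\int\frac{y^2}D .\tag{S10}$$

### A form with positive weights

Add Eq. (S8), multiplied by $1/c_0^2=1-t^2$, to $J$. Since $p^2/c_0^2=u^2-1+t^2$,

$$\frac{wp^2-D}{c_0^2}-D=\big[(u^2-1)w-2D\big]+t^2(w+D).$$

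By Eq. (13), $w+D=1+2xu$, and the bracket equals $VD^2$ with

$$V=\frac{u\,[1+x(u+1)^2]}{L^2}>0 .$$

Therefore

$$J=(2-t^2)\langle M\rangle+\int Vy^2+t^2\,{\rm f.p.}\!\int\frac{1+2xu}{D^2}\,y^2+\frac{4\eta}{w_0}\,y_0(y_0'+ty_0).\tag{S11}$$

## Supplementary Note 4: Bounds on the effective range and time delay

### No embedded bound states

A normalizable solution has $y_0=0$ and no delta-function term, so the integral in Eq. (S8) is an ordinary one. Its weight is

$$wp^2-D=x\big[c^2(u+1/u)-2u\big]+(c^2/u-1).$$

This is positive for $\xi\ne0$, because $u\le c$ and $c>1$. Equation (S8) then forces $y=0$. The argument also applies at threshold, so $y(0)\neq0$ when a trimer arrives there.

### Effective range

Suppose $1/a_{AD}=0$. Then $\eta=O(k)$, and the last two terms of Eq. (S11) vanish as $t\to0$. Using $k=2\kappa t/\sqrt3$ in Eq. (S10),

$$r_{AD}=\frac{\sqrt3\,w_0}{4\pi\kappa\,y(0)^2}\left[2\langle M\rangle+\int Vy^2\right].\tag{S12}$$

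At threshold $u=c\ge1$. The Cauchy–Schwarz inequality gives $(1+x)[1+x(c+1)^2]\ge L^2$, so $w_0V\ge1$. Equation (S7) gives $2M\ge0.49s^2$. Hence

$$w_0J\ge\int\big(0.49\,y'^2+y^2\big)\ge1.4\int|yy'|\ge1.4\,y(0)^2 .$$

Since $1.4\sqrt3/4\pi>0.19$, this proves Eq. (7).

### Time delay

We first bound the finite-part term in Eq. (S11). Partial fractions give

$$w_0\,\frac{1+2xu}{D^2}=\frac{u^2}{(u-1)^2}-\frac{u^2}{(u+1+1/x)^2}\ \ge\ \Sigma\equiv\frac{u^2}{(u-1)^2}-\frac{u^2}{(u+1)^2}\ \ge0 .$$

The difference between the two sides of the first inequality is regular, so it can be used inside the finite-part integral.

To transform $\Sigma$, note that

$$\Sigma=\partial_{c_0}\!\left[c_0^2\left(\frac1{c-c_0}+\frac1{c+c_0}\right)\right],$$

and use the standard integrals

$$\mathcal P\!\int\frac{e^{is\xi}\,d\xi}{c-c_0}=-\frac{2\pi\sin s\xi_0}{p_0\tanh\pi s},\qquad \int\frac{e^{is\xi}\,d\xi}{c+c_0}=\frac{2\pi\sin s\xi_0}{p_0\sinh\pi s}.$$

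They give $t^2\hat\Sigma=-2\pi A$, where

$$A(s)=\tanh\frac{\pi s}2\,\Big[s\cos s\xi_0+\Big(2t-\frac1t\Big)\sin s\xi_0\Big].$$

In particular, ${\rm f.p.}\int\Sigma=0$. Expanding $\int\Sigma\,(y-y_0)^2\ge0$ then gives

$$t^2\,{\rm f.p.}\!\int\Sigma y^2\ge2y_0t^2\,{\rm f.p.}\!\int\Sigma y=-2y_0\int A\,\hat y\,ds .$$

Also, $2\eta y_0'=-\cot\delta\int B\,\hat y\,ds$ with $B(s)=s\sin s\xi_0$. Dropping $\int Vy^2$ from Eq. (S11), we find

$$J\ge(2-t^2)\langle M\rangle-\frac{2y_0}{w_0}\int(A+B\cot\delta)\,\hat y\,ds+\frac{4\eta t}{w_0}y_0^2 .$$

By the Cauchy–Schwarz inequality, the integral is at most $\sqrt{2\pi I\langle M\rangle}$ in modulus, where $I=\int(A+B\cot\delta)^2ds/M$. Minimizing over $\langle M\rangle$ gives

$$J\ge\frac{4\eta t}{w_0}y_0^2-\frac{2\pi I\,y_0^2}{w_0^2(2-t^2)} .$$

We insert this in Eq. (S10) and use $d(k\cot\delta)/dk=\cot\delta-(k/\sin^2\delta)\,d\delta/dk$. With $(A\sin\delta+B\cos\delta)^2\le A^2+B^2$, the result is

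$$\frac{E\,t_W}{\hbar}=k\frac{d\delta}{dk}\le(1-2t^2)\sin\delta\cos\delta+\frac{t}{w_0(2-t^2)}\int\frac{A^2+B^2}{M}\,ds .\tag{S13}$$

This holds for $0<t<1$ and extends by continuity to points where $\sin\delta=0$. The first term on the right is at most $1/2$, and $w_0\ge1$.

For $t\le1/2$ we have $\xi_0\le1.1t$ and $\xi_0/t-1\le0.4t^2$. The identity

$$s\cos s\xi_0-\frac{\sin s\xi_0}{t}=-\frac{1+s^2}{p_0}\int_0^{\xi_0}\sinh\xi\,\sin s\xi\,d\xi$$

bounds its left side in modulus by $(1+s^2)|s|(\xi_0/t-1)$. Hence

$$|A|\le t|s|(1.3+0.2s^2),\qquad |B|\le1.1ts^2,$$

and so

$$A^2+B^2\le t^2s^2(s^2+1.2)(1.69+0.04s^2).$$

We now use Eq. (S7) together with

$$\int\frac{s^2\,ds}{\sinh^2(\pi s/6)}=\frac{72}\pi,\qquad \int\frac{s^4\,ds}{\sinh^2(\pi s/6)}=\frac{2592}{5\pi}.$$

The integral in Eq. (S13) is then below $61t^2$. Since $2-t^2\ge7/4$, Eq. (8) follows.

For $1/2\le t<1$ we have $|2t-1/t|\le1$, so

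$$A^2+B^2\le s^2+(1+|s|)\tanh^2(\pi s/2)\le5.04\,s^2 .$$

Equation (S7) gives $M\ge0.205\,s^2(s^2+1.2)$. The integral in Eq. (S13) is therefore below 71, and $t_W<72\hbar/E$.

## Supplementary Note 5: Resonant inner well

### The sum rule is unchanged

An atom-molecule contact interaction adds a term proportional to $K$ to Eq. (11). Equation (14) becomes

$$\chi=T\varphi+y_\infty\,p .$$

Since $1/T(\pm i)=0$, we have $T^{-1}p=0$, and $(T^{-1}-G)\chi=0$ still holds. Now $y=y_\infty+\tilde y$, where $\tilde y=O(e^{-|\xi|})$.

At large momentum,

$$\chi=\alpha_1K+\alpha_2+\frac{\alpha_3\ln K+\alpha_4}{K}+\dots$$

The ratios $\alpha_2/\alpha_1$ and $\alpha_3/\alpha_1$ are fixed by $R_*$. The ratio $\alpha_4/\alpha_1$ is fixed by the atom-molecule scattering length, through the Bethe–Peierls condition. None of them depends on energy.

Equation (S9) is an identity at each $\xi$ and remains valid. Changing variables gives

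$$X=\lambda\,\partial_\lambda\chi\big|_K-y'/c .$$

Normalize $\chi$ so that $\alpha_1$ is independent of energy. Then $X=O(K^{-2})$ up to logarithms, and $\int\chi\,(T^{-1}-G)X=0$ as before. If instead $\alpha_1=0$, then $\chi$ itself has this decay and the same conclusion holds.

Thus Eq. (S10) is unchanged. Because $M(0)=0$, the quantity $\langle M\rangle$ may be evaluated with $\tilde y$.

### Positivity at threshold

Set $t=0$ and $1/a_{AD}=0$, so that $\varphi=\mathcal P\,\chi/D$. As $\xi\to+\infty$,

$$\varphi\to\frac{y_\infty}{x},\qquad \frac pD\to\frac1x,\qquad c\tilde y\to\frac{T(0)\,y_\infty}{x}.$$

The expectation value of Eq. (S6) in $\tilde y$ now has a boundary term:

$$\langle M\rangle+2\int(c\tilde y)'\varphi=\frac{2T(0)\,y_\infty^2}{x^2}.$$

Insert $\varphi=p(\tilde y+y_\infty)/D$ and integrate by parts. This produces a further boundary term $4T(0)y_\infty^2/x^2$ on the left, so

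$$\langle M\rangle+{\rm f.p.}\!\int\frac{(wp^2-D)\,\tilde y^2+2(wp^2-c^2D)\,y_\infty\tilde y}{D^2}+\frac{2T(0)\,y_\infty^2}{x^2}=0 .$$

We add this to $J$ and use $wp^2-(c^2+1)D=-c^2D^2/L^2$. The result is

$$J=2\langle M\rangle+\int\Big(V\tilde y^2-\frac{2c^2}{L^2}\,y_\infty\tilde y\Big)+y_\infty^2\Big(\frac{2T(0)}{x^2}-{\rm f.p.}\!\int\frac1D\Big).\tag{S14}$$

Completing the square in the second term costs at most $y_\infty^2$ times

$$\int\frac{c^4}{L^4V}\,d\xi\le\frac1x\int\frac{c\,d\xi}{L^2}\le\frac1x\int\frac{dp}{1+x^2p^2}=\frac\pi{x^2}.$$

For the last term, put $\cosh\xi_1=1+1/x$. Partial fractions give

$${\rm f.p.}\!\int\frac1D=\frac{2}{w_0}\,(\xi_1\coth\xi_1-1)\le\frac{2\xi_1^2}{3w_0}\le\frac2{3x^2},$$

where we used $\xi_1^2\le2/x$ and $w_0\ge2x$.

Finally, $2T(0)=8\pi/3\sqrt3\approx4.84$ exceeds $\pi+2/3\approx3.81$ by more than 1. Therefore

$$J\ge2\langle M\rangle+\frac{y_\infty^2}{x^2}>0 .$$

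For a normalizable state, $-J$ is the Hellmann–Feynman derivative of the kernel at fixed $K$, which is a positive multiple of the norm. Such a state at threshold is therefore excluded, and $y(0)\ne0$. Equation (S10) then gives $r_{AD}>0$ at every divergence of $a_{AD}$, for any atom-molecule scattering length.
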